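\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calF}{\mathcal F_\kappa}
\newcommand{\calS}{\mathcal S}
\newcommand{\calC}{\mathcal C}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ch}{\mathrm{ch}}

\title[Dunkl multipliers by monotonicity]
{Non-radial Dunkl multipliers by monotonicity in a chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

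\begin{document}

\begin{abstract}
We give a short proof of the H\"ormander multiplier theorem of Chang, Li, Wen and Wu for the Dunkl
transform. For every finite reflection group, a dyadic $H^\sigma(\bbR^N)$ condition on the symbol, with
$\sigma$ greater than half the homogeneous dimension, gives $L^p$ boundedness for $1<p<\infty$, weak
type $(1,1)$, and the chamber Hardy and BMO bounds. The original proof rests on a pointwise decay
estimate for the Dunkl kernel that is uniform near the reflecting hyperplanes. We use instead the
elementary fact that $\sum_{g\in G}|E_\kappa(i\xi,gy)|^2$ does not increase when $\xi$ moves into a
chamber. This reduces an average over any frequency ball to an average near the origin, which the heat
kernel controls. Finite propagation speed and the Calder\'on--Zygmund decomposition then give the
theorem.
\end{abstract}

\maketitle

\section{Introduction}

A Fourier multiplier on $\bbR^N$ is bounded on $L^p$, $1<p<\infty$, if its rescaled dyadic pieces are
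uniformly bounded in an $L^2$-Sobolev space of order greater than $N/2$ \cite{Hormander1960}. Chang, Li,
Wen and Wu \cite{CLWW} recently proved the analogous statement for the Dunkl transform, with the
homogeneous dimension in place of $N$. Here we derive their theorem from the basic properties of the
Dunkl kernel, without any analysis of its oscillation.

Throughout, $R\subset\bbR^N$ is a reduced root system with $\norm\alpha^2=2$ for all $\alpha\in R$. It
need not span $\bbR^N$. The reflections $\sigma_\alpha x=x-\ip\alpha x\alpha$ generate a finite group
$G$, and $\kappa:R\to[0,\infty)$ is a $G$-invariant function. We fix an open chamber $\calC$ and let
$R_+$ be the set of roots that are positive on it. Put
$$
 w_\kappa(x)=\prod_{\alpha\in R_+}\abs{\ip\alpha x}^{2\kappa(\alpha)},\qquad
 d\omega=w_\kappa\,dx,\qquad
 \gamma=\sum_{\alpha\in R_+}\kappa(\alpha),\qquad
 \mathbf N=N+2\gamma.
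$$
We write $V(x,r)=\omega(B(x,r))$ for the measure of an open Euclidean ball, and
$d(x,y)=\min_{g\in G}\norm{x-gy}$ for the distance between orbits. The Dunkl operator in the direction
$v\in\bbR^N$ is
$$
 D_vf(x)=\partial_vf(x)+\sum_{\alpha\in R_+}\kappa(\alpha)\ip\alpha v
 \frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x}.
$$
The Dunkl kernel $E_\kappa(\cdot,z)$ is the solution of $D_vf=\ip vzf$, $v\in\bbR^N$, with $f(0)=1$, and
the Dunkl transform is
$$
 \calF f(\xi)=c_\kappa^{-1}\int_{\bbR^N}f(x)E_\kappa(-i\xi,x)\,d\omega(x),
 \qquad c_\kappa=\int_{\bbR^N}e^{-\norm x^2/2}\,d\omega(x).
$$
A bounded symbol $m$ defines the operator $T_mf=\calF^{-1}(m\calF f)$ on $L^2(d\omega)$. To measure the
smoothness of $m$, take $0\le\psi\in C_c^\infty((1/2,2))$ with $\sum_{j\in\bbZ}\psi(2^{-j}r)=1$ for
$r>0$, and let
$$
 \calS_\sigma(m)=\sup_{j\in\bbZ}\norm{\psi(\norm\cdot)m(2^j\cdot)}_{H^\sigma(\bbR^N)}.
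$$

Dziuba\'nski and Hejna \cite{DH2019} treated general symbols under this condition for
$\sigma>\mathbf N$. They reached $\sigma>\mathbf N/2$ for radial symbols, and for all symbols if the
Dunkl translations are uniformly bounded on $L^1(d\omega)$. Bui \cite{Bui2025} proved the $L^p$ bounds
with smoothness greater than $\mathbf N/2$ measured in an $L^\infty$-Sobolev norm. The general case was
settled in \cite{CLWW} by means of the estimate
\begin{equation}\label{eq:pointwise}
 w_\kappa(\xi)\,V(y,1)\abs{\partial_y^\nu E_\kappa(i\xi,y)}^2\le C,
 \qquad \abs\nu\le1,
\end{equation}
for $\xi$ in a fixed annulus and $y\in\bbR^N$. Its proof builds on work of R\"osler and de Jeu
\cite{RdJ2002} and Langen \cite{Langen2026}. It requires a uniform bound for matrix differential
equations with several degenerating frequencies, and an induction over sectors of the chamber. A Sobolev
calculus for divided differences then turns \eqref{eq:pointwise} into weighted $L^2$ bounds for the
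multiplier kernels, and the chamber lifting of \cite{Chamber2026} completes the argument. The subsequent
Hardy space and bilinear theorems in \cite{DHL2026,BM2026} take these weighted bounds as their input.

Our purpose is to prove the full theorem without these steps. In the statement, $H^1_\ch$ and
$\BMO_\ch$ consist of the functions whose restriction to each chamber lies in the Coifman--Weiss space
$H^1$, respectively $\BMO$, of that chamber; see Section~\ref{sec:spaces}.

\begin{theorem}[{\cite[Theorem~1.1]{CLWW}}]\label{thm:main}
Suppose that $\sigma>\mathbf N/2$ and that $m$ is a measurable function on $\bbR^N$ with
$\calS_\sigma(m)<\infty$. Then $m\in L^\infty$,
$$
 \norm{T_m}_{L^p(d\omega)\to L^p(d\omega)}\le C_p\,\calS_\sigma(m),\qquad 1<p<\infty,
$$
and
$$
 \norm{T_m}_{L^1(d\omega)\to L^{1,\infty}(d\omega)}
 +\norm{T_m}_{H^1_\ch\to L^1(d\omega)}
 +\norm{T_m}_{L^\infty(d\omega)\to\BMO_\ch}\le C\,\calS_\sigma(m).
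$$
Here $C$ is determined by $R$, $\kappa$, $\sigma$ and $\psi$, and $C_p$ by these data and $p$.
\end{theorem}

No symmetry is required of the symbol, and its support is unrestricted. The proof gives the last two
bounds for the Coifman--Weiss spaces of the whole space $(\bbR^N,\norm\cdot,d\omega)$, and the chamber
versions follow by inclusion.

The following averaged estimate takes the place of \eqref{eq:pointwise}.

\begin{proposition}\label{prop:average}
There is a constant $C=C(R,\kappa)$ such that, for all $\zeta,y\in\bbR^N$,
\begin{equation}\label{eq:average}
 \int_{B(\zeta,1)}\abs{E_\kappa(i\xi,y)}^2\,d\omega(\xi)
 \le C\,\frac{(1+\norm\zeta)^{2\gamma}}{V(y,1)}.
\end{equation}
\end{proposition}

For $\zeta=0$ this is a known consequence of the heat kernel bound \cite[Section~3]{DH2019}. To reach a
general $\zeta$, we sum over the orbit of $y$ and translate the ball towards the vertex of the chamber.
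The sum can only increase under this translation, and the weight loses at most a factor
$(1+\norm\zeta)^{2\gamma}$.

An average suffices because it can be taken at the scale on which the symbol varies. Suppose that the
Euclidean Fourier transform of a symbol $b$ is supported in a ball of radius $r\ge1$ about the origin.
Then the kernel of $T_b$ vanishes for $d(x,y)>r$, and $b$ is essentially constant on balls of radius
$1/r$. After rescaling these balls to unit size, \eqref{eq:average} gives
\begin{equation}\label{eq:band}
 \sup_{y\in\bbR^N}\int_{\bbR^N}\abs{K_b(x,y)}\,d\omega(x)
 \le C\,r^{\mathbf N/2}\norm{(1+\norm\cdot)^\gamma b}_{L^2(d\xi)},
\end{equation}
where $K_b$ is the kernel of $T_b$. The factor $r^{\mathbf N/2}=r^{N/2}r^\gamma$ is exactly what the
hypothesis $\sigma>\mathbf N/2$ can absorb. We do not recover \eqref{eq:pointwise} or the weighted $L^2$
bounds of \cite{CLWW}, which contain more information than the theorem needs.

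The individual tools have earlier sources. The identity behind the monotonicity goes back to de Jeu
\cite{deJeu1993}, who used it along rays from the origin to bound the Dunkl kernel. Opdam
\cite{Opdam1995} used its trigonometric counterpart in general directions of a chamber. The heat kernel
bounds are due to Anker, Dziuba\'nski and Hejna \cite{ADH2019}. The passage from $L^2$ to $L^1$ through
a support theorem, and the use of a heat factor to obtain regularity in $y$, follow \cite{DH2019}.
Splitting a symbol according to its Fourier support is a standard companion of finite propagation
speed; see \cite{CGT1982}. The contribution of this paper is to deduce \eqref{eq:average} from
monotonicity and to observe that it yields \eqref{eq:band}.

Section~\ref{sec:prelim} lists the standard facts that we quote and gives short proofs of the heat
kernel and support lemmas. Proposition~\ref{prop:average} is proved in Section~\ref{sec:average}, and
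Theorem~\ref{thm:main} in Section~\ref{sec:multiplier}.

\section{Preliminaries}\label{sec:prelim}

We abbreviate the norm of $L^p(d\omega)$ to $\norm\cdot_p$; norms with respect to Lebesgue measure are
marked by $d\xi$. The symbol $*$ always denotes Euclidean convolution, and
$\widehat b(v)=\int b(\xi)e^{-i\ip v\xi}\,d\xi$ is the Euclidean Fourier transform.

\subsection{The Dunkl kernel and the chamber}

The following facts can be found in \cite{Dunkl1989,deJeu1993,Rosler2003}. The kernel $E_\kappa$ is
entire, and
$$
 E_\kappa(x,y)=E_\kappa(y,x)=E_\kappa(gx,gy),\qquad
 E_\kappa(\lambda x,y)=E_\kappa(x,\lambda y)
$$
for $g\in G$ and $\lambda\in\mathbb C$. The transform $\calF$ is unitary on $L^2(d\omega)$ and is an
automorphism of the Schwartz space. Its inverse has kernel $c_\kappa^{-1}E_\kappa(i\xi,x)$. For Schwartz
functions $f_1,f_2$,
$$
 \calF(D_vf_1)=i\ip v\cdot\calF f_1,\qquad
 \int (D_vf_1)f_2\,d\omega=-\int f_1D_vf_2\,d\omega.
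$$
By R\"osler's theorem \cite{Rosler1999}, for each $x\in\bbR^N$ there is a probability measure $\mu_x$,
supported in $\{\norm\eta\le\norm x\}$, such that
\begin{equation}\label{eq:rosler}
 E_\kappa(x,z)=\int e^{\ip\eta z}\,d\mu_x(\eta),\qquad z\in\mathbb C^N.
\end{equation}
In particular, $\abs{E_\kappa(i\xi,y)}\le1$ and $\overline{E_\kappa(i\xi,y)}=E_\kappa(-i\xi,y)$ for real
$\xi,y$.

The measure $\omega$ is $G$-invariant and homogeneous of degree $\mathbf N$. It is doubling, since
$V(x,r)\approx r^N\prod_{\alpha\in R_+}(r+\abs{\ip\alpha x})^{2\kappa(\alpha)}$; see
\cite[Section~2]{DH2019}. Also,
\begin{equation}\label{eq:orbit-ball}
 \omega\{x:d(x,y)\le r\}\le\abs G\,V(y,r).
\end{equation}

From \cite[Chapter~1]{Humphreys1990} we recall that the simple roots $\alpha_1,\dots,\alpha_n\in R_+$
form a basis of $\operatorname{span}R$, and that every root in $R_+$ is a non-negative combination of
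them. The chambers $g\calC$, $g\in G$, are disjoint and cover $\bbR^N$ up to a null set, and each orbit
meets $\overline\calC$ exactly once.

If $x,z\in\overline\calC$, then $\norm{x-z}\le\norm{gx-z}$ for all $g\in G$. Indeed, by continuity we
may take $z\in\calC$. The identity
$\norm{\sigma_\alpha x'-z}^2=\norm{x'-z}^2+2\ip\alpha{x'}\ip\alpha z$ shows that a point $x'$ of the
orbit $Gx$ nearest to $z$ lies in $\overline\calC$, and so equals $x$. Thus, for $z\in\overline\calC$,
each $g^{-1}$ maps $B(z,r)\cap g\calC$ into $B(z,r)\cap\calC$. It follows that every $G$-invariant
measurable function $P\ge0$ satisfies
\begin{equation}\label{eq:fold}
 \int_{B(z,r)}P\,d\omega\le\abs G\int_{B(z,r)\cap\calC}P\,d\omega,
 \qquad z\in\overline\calC.
\end{equation}

\subsection{Multiplier kernels and the heat kernel}

For $b\in L^1(d\omega)\cap L^\infty$, the function
$$
 K_b(x,y)=c_\kappa^{-2}\int_{\bbR^N}b(\xi)E_\kappa(i\xi,x)E_\kappa(-i\xi,y)\,d\omega(\xi)
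$$
is bounded and continuous. By Fubini's theorem, $T_bf(x)=\int K_b(x,y)f(y)\,d\omega(y)$ for
$f\in L^1(d\omega)\cap L^2(d\omega)$. The definition and a change of variables give
\begin{align}
 \calF\bigl(K_b(\cdot,y)\bigr)(\xi)&=c_\kappa^{-1}b(\xi)E_\kappa(-i\xi,y),\label{eq:transform}\\
 K_{b(\cdot/r)}(x,y)&=r^{\mathbf N}K_b(rx,ry),\qquad r>0.\label{eq:scaling}
\end{align}
The heat kernel $h_t$ is the kernel $K_b$ for $b(\xi)=e^{-t\norm\xi^2}$. By \cite{Rosler1998},
\begin{equation}\label{eq:heat}
 h_t(x,y)=\frac{e^{-(\norm x^2+\norm y^2)/4t}}{c_\kappa(2t)^{\mathbf N/2}}
 E_\kappa\Bigl(x,\frac y{2t}\Bigr),
 \qquad \int_{\bbR^N}h_t(x,y)\,d\omega(y)=1.
\end{equation}
In particular, $h_t$ is positive and symmetric. We need two simple cases of the estimates in
\cite[Section~4]{ADH2019}.

\begin{lemma}\label{lem:heat}
For all $y,z\in\bbR^N$,
$$
 h_1(y,y)\le\frac C{V(y,1)},\qquad
 \norm{h_1(\cdot,y)-h_1(\cdot,z)}_1\le C\norm{y-z}.
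$$
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{eq:rosler} and \eqref{eq:heat},
$$
 h_t(x,y)=\frac1{c_\kappa(2t)^{\mathbf N/2}}\int e^{-A(y,\eta)/4t}\,d\mu_x(\eta),
 \qquad A(y,\eta)=\norm{y-\eta}^2+\norm x^2-\norm\eta^2,
$$
and $\norm x^2-\norm\eta^2\ge0$ on the support of $\mu_x$. If $\norm{y-z}\le1$, then
$A(z,\eta)\le2A(y,\eta)+2$, and therefore $h_1(x,y)\le Ch_2(x,z)$. Integration over $z\in B(y,1)$ gives
$V(y,1)h_1(x,y)\le C$, which contains the first bound.

Next, $\norm{\nabla_ye^{-A/4}}\le\frac12A^{1/2}e^{-A/4}\le e^{-A/8}$, so
$\norm{\nabla_yh_1(x,y)}\le Ch_2(x,y)$. Integrating along the segment from $y$ to $z$, and then in $x$,
gives the second bound.
\end{proof}

\subsection{Finite propagation}

The next lemma is a version of the support theorem for Dunkl translations in \cite{DH2019}. We prove it
by the classical energy method.

\begin{lemma}\label{lem:support}
If $b$ is a Schwartz function and $\supp\widehat b\subset\overline{B(0,r)}$, then $K_b(x,y)=0$ whenever
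$d(x,y)>r$.
\end{lemma}

\begin{proof}
Fix $y\in\bbR^N$, $\delta>0$, and $0\le f\in C_c^\infty(B(y,\delta))$ with $\int f\,d\omega=1$. For
$v\in\bbR^N$ let
$$
 u_v(t,\cdot)=\calF^{-1}\bigl(e^{it\ip v\cdot}\calF f\bigr).
$$
This is a smooth curve in the Schwartz space, with $\partial_tu_v=D_vu_v$ and $u_v(0,\cdot)=f$.

Let $\theta$ be the convolution of $d(\cdot,y)$ with a non-negative radial mollifier supported in
$B(0,\delta)$. Then $\theta$ is smooth and $G$-invariant, $\norm{\nabla\theta}\le1$, and
$\abs{\theta-d(\cdot,y)}\le\delta$. Choose a smooth non-decreasing function $\Theta$ that equals $0$ on
$(-\infty,2\delta]$ and $1$ on $[3\delta,\infty)$, and put
$q(t,x)=\Theta(\theta(x)-t\norm v)$. Since $q$ is $G$-invariant in $x$, we have
$D_v(q\overline{u_v})=qD_v\overline{u_v}+(\partial_vq)\overline{u_v}$. Skew-symmetry of $D_v$ then
gives
$$
 2\operatorname{Re}\int q\,\overline{u_v}\,D_vu_v\,d\omega=-\int(\partial_vq)\abs{u_v}^2\,d\omega.
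$$
Consequently,
$$
 \frac d{dt}\int q\abs{u_v}^2\,d\omega
 =-\int\Theta'(\theta-t\norm v)\,(\norm v+\partial_v\theta)\abs{u_v}^2\,d\omega\le0.
$$
The integral of $q\abs{u_v}^2$ is zero at $t=0$, because $\theta\le2\delta$ on $\supp f$. It is
therefore zero at $t=1$, and so $u_v(1,x)=0$ if $d(x,y)>\norm v+4\delta$. By Euclidean Fourier inversion
for $b$,
$$
 \int K_b(x,z)f(z)\,d\omega(z)=T_bf(x)
 =(2\pi)^{-N}\int_{\norm v\le r}\widehat b(v)\,u_v(1,x)\,dv=0
$$
whenever $d(x,y)>r+4\delta$. Let $\delta\to0$ and use the continuity of $K_b$.
\end{proof}

\section{Averaged Dunkl-kernel estimates across spectral walls}\label{sec:average}

In this section $y\in\bbR^N$ is fixed, and
$$
 P(\xi)=\sum_{g\in G}\abs{E_\kappa(i\xi,gy)}^2.
$$
This function is $G$-invariant and dominates the integrand in \eqref{eq:average}. We first show that it
is monotone in the chamber, and then compare its integrals over two balls.

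\subsection{Monotonicity in a chamber}

\begin{lemma}\label{lem:monotone}
If $\xi\in\calC$ and $v\in\overline\calC$, then $P(\xi+v)\le P(\xi)$.
\end{lemma}

\begin{proof}
The functions $F_g(\xi)=E_\kappa(i\xi,gy)$ satisfy $D_vF_g=i\ip v{gy}F_g$ and
$F_g\circ\sigma_\alpha=F_{\sigma_\alpha g}$. On $\calC$ this reads
$$
 \partial_vF_g=i\ip v{gy}F_g
 -\sum_{\alpha\in R_+}\kappa(\alpha)\frac{\ip\alpha v}{\ip\alpha\xi}(F_g-F_{\sigma_\alpha g}).
$$
Multiply by $2\overline{F_g}$, take real parts, and sum over $g$. The first term on the right
contributes nothing. Since $g\mapsto\sigma_\alpha g$ permutes $G$, we have
$2\operatorname{Re}\sum_g(F_g-F_{\sigma_\alpha g})\overline{F_g}
=\sum_g\abs{F_g-F_{\sigma_\alpha g}}^2$. Hence
$$
 \partial_vP(\xi)=-\sum_{\alpha\in R_+}\kappa(\alpha)\frac{\ip\alpha v}{\ip\alpha\xi}
 \sum_{g\in G}\abs{F_g(\xi)-F_{\sigma_\alpha g}(\xi)}^2\le0,\qquad\xi\in\calC.
$$
The segment from $\xi$ to $\xi+v$ stays in $\calC$, so the lemma follows.
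\end{proof}

\subsection{Proof of the averaged estimate}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
It is enough to bound $\int_{B(\zeta,1)}P\,d\omega$, and by $G$-invariance we may assume that
$\zeta\in\overline\calC$. Define $\zeta'\in\operatorname{span}R$ and $v\in\bbR^N$ by
$$
 \ip{\alpha_k}{\zeta'}=\min\{\ip{\alpha_k}\zeta,3\}\quad(1\le k\le n),\qquad v=\zeta-\zeta'.
$$
Then $\norm{\zeta'}\le M$ for a constant $M$ that depends only on $R$. Moreover,
$0\le\ip{\alpha_k}v\le\sqrt2\norm\zeta$ for every $k$, so $v\in\overline\calC$.

Let $\xi\in B(\zeta,1)\cap\calC$ and put $\eta=\xi-v\in B(\zeta',1)$. For each $k$ there are two cases.
If $\ip{\alpha_k}v=0$, then $\ip{\alpha_k}\eta=\ip{\alpha_k}\xi>0$. Otherwise
$\ip{\alpha_k}{\zeta'}=3$, and then $\ip{\alpha_k}\eta\ge3-\sqrt2>\sqrt2$. In either case
$\ip{\alpha_k}\eta>0$ and $\ip{\alpha_k}v\le\norm\zeta\ip{\alpha_k}\eta$. Taking non-negative
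combinations of simple roots, we find that $\eta\in\calC$ and
$$
 0<\ip\alpha\xi\le(1+\norm\zeta)\ip\alpha\eta,\qquad\alpha\in R_+.
$$
Together with Lemma~\ref{lem:monotone}, this gives
$$
 P(\xi)w_\kappa(\xi)\le(1+\norm\zeta)^{2\gamma}P(\eta)w_\kappa(\eta).
$$
Now use \eqref{eq:fold} and the translation $\xi\mapsto\eta$, which preserves Lebesgue measure:
$$
 \int_{B(\zeta,1)}P\,d\omega
 \le\abs G\int_{B(\zeta,1)\cap\calC}P\,d\omega
 \le\abs G(1+\norm\zeta)^{2\gamma}\int_{B(0,M+1)}P\,d\omega.
$$
By Lemma~\ref{lem:heat} and $V(gy,1)=V(y,1)$, the last integral is at most
\[
 e^{(M+1)^2}\int_{\bbR^N}e^{-\norm\eta^2}P(\eta)\,d\omega(\eta)
 =e^{(M+1)^2}c_\kappa^2\sum_{g\in G}h_1(gy,gy)\le\frac C{V(y,1)}.\qedhere
\]
\end{proof}

\section{From the averaged estimate to the multiplier theorem}\label{sec:multiplier}

We prove \eqref{eq:band} and sum it to obtain $L^1$ bounds for the kernel of one dyadic piece. The rest
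is scalar Calder\'on--Zygmund theory on $(\bbR^N,\norm\cdot,d\omega)$. From now on
$\varepsilon=\sigma-\mathbf N/2>0$.

\subsection{Kernel estimates at a fixed scale}

\begin{proposition}\label{prop:band}
Let $r\ge1$, and let $b$ be a Schwartz function with $\supp\widehat b\subset\overline{B(0,r)}$. Then
\eqref{eq:band} holds with $C=C(R,\kappa)$.
\end{proposition}

\begin{proof}
Suppose first that $r=1$. Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $\overline{B(0,1)}$.
Then $b=b*\phi$, and the Cauchy--Schwarz inequality gives the Plancherel--P\'olya type bound
$$
 \abs{b(\xi)}^2\le C\int_{\bbR^N}\abs{b(\zeta)}^2\abs{\phi(\xi-\zeta)}\,d\zeta.
$$
For each $\zeta$, the balls $B(\zeta+k,1)$ with $k\in N^{-1/2}\bbZ^N$ cover $\bbR^N$.
Proposition~\ref{prop:average} and the rapid decay of $\phi$ therefore yield
\begin{align*}
 \int_{\bbR^N}\abs{\phi(\xi-\zeta)}\abs{E_\kappa(i\xi,y)}^2\,d\omega(\xi)
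 &\le\frac C{V(y,1)}\sum_k(1+\norm{\zeta+k})^{2\gamma}\sup_{B(k,1)}\abs\phi\\
 &\le C\,\frac{(1+\norm\zeta)^{2\gamma}}{V(y,1)}.
\end{align*}
Combining these two bounds with \eqref{eq:transform} and Plancherel's theorem, we obtain
\begin{align*}
 \norm{K_b(\cdot,y)}_2^2
 &=c_\kappa^{-2}\int_{\bbR^N}\abs{b(\xi)}^2\abs{E_\kappa(i\xi,y)}^2\,d\omega(\xi)\\
 &\le\frac C{V(y,1)}\int_{\bbR^N}(1+\norm\zeta)^{2\gamma}\abs{b(\zeta)}^2\,d\zeta.
\end{align*}
By Lemma~\ref{lem:support} and \eqref{eq:orbit-ball}, $K_b(\cdot,y)$ vanishes outside a set of measure
at most $\abs GV(y,1)$. Another application of the Cauchy--Schwarz inequality proves \eqref{eq:band} for
$r=1$.

For general $r\ge1$, the Euclidean Fourier transform of $b(\cdot/r)$ is supported in
$\overline{B(0,1)}$. By \eqref{eq:scaling} and the case just proved,
\begin{align*}
 \norm{K_b(\cdot,y)}_1=\norm{K_{b(\cdot/r)}(\cdot,y/r)}_1
 &\le Cr^{N/2}\norm{(1+r\norm\cdot)^\gamma b}_{L^2(d\xi)}\\
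 &\le Cr^{N/2+\gamma}\norm{(1+\norm\cdot)^\gamma b}_{L^2(d\xi)}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:unit}
Let $a\in H^\sigma(\bbR^N)$ vanish outside $B(0,2)$. For all $y,z\in\bbR^N$ and $\rho\ge0$,
\begin{align}
 \int_{d(x,y)\ge\rho}\abs{K_a(x,y)}\,d\omega(x)
 &\le C(1+\rho)^{-\varepsilon}\norm a_{H^\sigma},\label{eq:tail}\\
 \int_{\bbR^N}\abs{K_a(x,y)-K_a(x,z)}\,d\omega(x)
 &\le C\norm{y-z}\norm a_{H^\sigma}.\label{eq:difference}
\end{align}
\end{proposition}

\begin{proof}
Since $\sigma>N/2$, the function $a$ is bounded, and $K_a$ is defined. Take
$\chi\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$. Define $\phi_\ell$ by $\widehat{\phi_0}=\chi$
and $\widehat{\phi_\ell}=\chi(2^{-\ell}\cdot)-\chi(2^{1-\ell}\cdot)$ for $\ell\ge1$, and put
$a_\ell=a*\phi_\ell$. Each $a_\ell$ is a Schwartz function with
$\supp\widehat{a_\ell}\subset B(0,2^\ell)$, and $a=\sum_{\ell\ge0}a_\ell$ in $L^2(d\xi)$. We claim that
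\begin{equation}\label{eq:pieces}
 \norm{(1+\norm\cdot)^\gamma a_\ell}_{L^2(d\xi)}\le C2^{-\ell\sigma}\norm a_{H^\sigma}.
\end{equation}
On $B(0,4)$ the weight is bounded, and the Euclidean Plancherel theorem gives the required estimate.
For the complement, note that $\abs{\phi_\ell(\xi)}\le C_L2^{\ell N}(2^\ell\norm\xi)^{-L}$ for every
$L>0$. The support condition on $a$ then gives
$$
 \abs{a_\ell(\xi)}\le C_L2^{\ell(N-L)}\norm\xi^{-L}\norm a_{L^2(d\xi)},\qquad\norm\xi\ge4.
$$
The choice $L=N+\sigma+\gamma$ proves \eqref{eq:pieces}.

As $w_\kappa(\xi)\le C\norm\xi^{2\gamma}$, \eqref{eq:pieces} shows that $\sum_\ell a_\ell$ also
converges to $a$ in $L^2(d\omega)$. By \eqref{eq:transform},
$K_a(\cdot,y)=\sum_\ell K_{a_\ell}(\cdot,y)$ in $L^2(d\omega)$. By Lemma~\ref{lem:support}, the terms
with $2^\ell<\rho$ vanish on $\{d(\cdot,y)\ge\rho\}$. Proposition~\ref{prop:band} and
\eqref{eq:pieces} bound the left side of \eqref{eq:tail} by
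$$
 C\sum_{\ell\ge0,\ 2^\ell\ge\rho}2^{\ell\mathbf N/2}2^{-\ell\sigma}\norm a_{H^\sigma}
 \le C(1+\rho)^{-\varepsilon}\norm a_{H^\sigma}.
$$

For \eqref{eq:difference}, put $\widetilde a(\xi)=e^{\norm\xi^2}a(\xi)$. This is the product of $a$ with
a fixed function in $C_c^\infty(\bbR^N)$, so $\norm{\widetilde a}_{H^\sigma}\le C\norm a_{H^\sigma}$.
Estimate \eqref{eq:tail} for $\widetilde a$, with $\rho=0$, implies that
$\norm{T_{\widetilde a}f}_1\le C\norm a_{H^\sigma}\norm f_1$ for
$f\in L^1(d\omega)\cap L^2(d\omega)$. By \eqref{eq:transform},
$$
 K_a(\cdot,y)-K_a(\cdot,z)=T_{\widetilde a}\bigl(h_1(\cdot,y)-h_1(\cdot,z)\bigr),
$$
and Lemma~\ref{lem:heat} finishes the proof.
\end{proof}

\subsection{The endpoint spaces}\label{sec:spaces}

Let $X$ be either $\bbR^N$ or $\calC$. A ball of $X$ is a set $B=B(z,r)\cap X$ with $z\in X$. An atom on
$X$ is a function $a$ that vanishes outside such a ball and satisfies $\int a\,d\omega=0$ and
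$\norm a_2\le\omega(B)^{-1/2}$. The space $H^1(X)$ consists of the $L^1$-convergent sums
$\sum_k\lambda_ka_k$ of multiples of atoms with $\sum_k\abs{\lambda_k}<\infty$, normed by the infimum of
$\sum_k\abs{\lambda_k}$. The space $\BMO(X)$, taken modulo constants, is defined by
$$
 \norm f_{\BMO(X)}=\sup_B\frac1{\omega(B)}\int_B\abs{f-f_B}\,d\omega,
$$
where $f_B$ is the $\omega$-mean of $f$ on $B$. The chamber spaces of \cite{CLWW} have the norms
$$
 \norm f_{H^1_\ch}=\sum_{g\in G}\norm{(f\circ g)|_\calC}_{H^1(\calC)},\qquad
 \norm f_{\BMO_\ch}=\max_{g\in G}\norm{(f\circ g)|_\calC}_{\BMO(\calC)},
$$
and $\BMO_\ch$ is taken modulo functions that are constant on each chamber.

We use the duality theorem of Coifman and Weiss \cite[Theorems~A and~B]{CW1977} for the doubling space
$(\bbR^N,\norm\cdot,d\omega)$. It states that every bounded linear functional $\Lambda$ on
$H^1(\bbR^N)$ is given on atoms by $\Lambda(a)=\int a\overline F\,d\omega$, where
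$F\in L^2_{\mathrm{loc}}(d\omega)$ is unique modulo constants and
$\norm F_{\BMO(\bbR^N)}\le C\norm\Lambda$.

\begin{lemma}\label{lem:inclusion}
We have $\norm f_{H^1(\bbR^N)}\le\abs G^{1/2}\norm f_{H^1_\ch}$ and
$\norm f_{\BMO_\ch}\le2\abs G\norm f_{\BMO(\bbR^N)}$.
\end{lemma}

\begin{proof}
Let $B=B(z,r)\cap\calC$ with $z\in\calC$, and let $g\in G$. The set $gB$ lies in $B(gz,r)$, and
\eqref{eq:fold} with $P=1$ gives $V(gz,r)\le\abs G\,\omega(B)$. Hence, if $a$ is an atom on $\calC$
associated with $B$ and extended by zero, then $\abs G^{-1/2}a\circ g^{-1}$ is an atom on $\bbR^N$. This
proves the first inequality. For the second, the mean oscillation of $f\circ g$ on $B$ is at most
\[
 \frac2{\omega(B)}\int_{gB}\abs{f-f_{B(gz,r)}}\,d\omega\le2\abs G\norm f_{\BMO(\bbR^N)}.\qedhere
\]
\end{proof}

\subsection{Proof of the multiplier theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
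By homogeneity we may assume that $\calS_\sigma(m)\le1$. Put
$$
 b_j(\xi)=\psi(\norm\xi)m(2^j\xi),\qquad m_j=b_j(2^{-j}\cdot).
$$
Then $\norm{b_j}_{H^\sigma}\le1$ and $m=\sum_jm_j$ off the origin, with at most two non-zero terms at
each point. Sobolev embedding gives $\norm m_\infty\le C$. Thus $T_m$ is bounded on $L^2(d\omega)$, and
by dominated convergence $T_mf=\sum_jT_{m_j}f$ in $L^2(d\omega)$ for every $f\in L^2(d\omega)$.

\medskip
{\bf Step 1. Functions with mean zero.}
For $B=B(z,r)$ let $B^*=\{x:d(x,z)<2r\}$. By \eqref{eq:orbit-ball} and doubling,
$\omega(B^*)\le C\omega(B)$. We claim that
\begin{equation}\label{eq:cancel}
 \int_{\bbR^N\setminus B^*}\abs{T_mf}\,d\omega\le C\norm f_1
\end{equation}
whenever $f\in L^2(d\omega)$ vanishes outside $B$ and $\int f\,d\omega=0$.

By \eqref{eq:scaling}, $K_{m_j}(x,y)=2^{j\mathbf N}K_{b_j}(2^jx,2^jy)$. If $x\notin B^*$ and $y\in B$,
then $d(x,y)\ge r$. Hence \eqref{eq:tail} gives
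$$
 \int_{\bbR^N\setminus B^*}\abs{T_{m_j}f}\,d\omega\le C(2^jr)^{-\varepsilon}\norm f_1.
$$
On the other hand, $T_{m_j}f(x)=\int\bigl(K_{m_j}(x,y)-K_{m_j}(x,z)\bigr)f(y)\,d\omega(y)$, so
\eqref{eq:difference} gives
$$
 \norm{T_{m_j}f}_1\le C2^jr\norm f_1.
$$
We use the first bound for $2^jr\ge1$ and the second for $2^jr<1$. Since
$\abs{T_mf}\le\sum_j\abs{T_{m_j}f}$ almost everywhere, summation proves \eqref{eq:cancel}.

\medskip
{\bf Step 2. Weak type $(1,1)$ and $L^p$ bounds.}
Let $f\in L^1(d\omega)\cap L^2(d\omega)$ and $\lambda>0$. We apply the Calder\'on--Zygmund
decomposition for the doubling measure $\omega$. Let $Q_1,Q_2,\dots$ be the maximal Euclidean dyadic
cubes on which the $\omega$-mean of $\abs f$ exceeds $\lambda$. Put
$f_k=(f-f_{Q_k})\mathbf1_{Q_k}$ and $f_0=f-\sum_{k\ge1}f_k$. Then $\abs{f_0}\le C\lambda$ almost
everywhere, and
$$
 \norm{f_0}_2^2\le C\lambda\norm f_1,\qquad
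 \sum_{k\ge1}\norm{f_k}_1\le2\norm f_1,\qquad
 \sum_{k\ge1}\omega(Q_k)\le\frac{\norm f_1}\lambda.
$$
The series $\sum_{k\ge1}f_k$ converges in $L^2(d\omega)$, because the cubes are disjoint and
$\norm{f_k}_2\le\norm{f\mathbf1_{Q_k}}_2$. So $\abs{T_mf}\le\sum_{k\ge0}\abs{T_mf_k}$ almost everywhere.
Let $B_k$ be the ball concentric with $Q_k$ whose radius is the diameter of $Q_k$. Then
$\omega(B_k^*)\le C\omega(Q_k)$, and Chebyshev's inequality and \eqref{eq:cancel} give
\begin{align*}
 \omega\{\abs{T_mf}>\lambda\}
 &\le\frac4{\lambda^2}\norm{T_mf_0}_2^2+\sum_{k\ge1}\omega(B_k^*)
 +\frac2\lambda\sum_{k\ge1}\int_{\bbR^N\setminus B_k^*}\abs{T_mf_k}\,d\omega\\
 &\le\frac C\lambda\norm f_1.
\end{align*}
By density, $T_m$ extends to a bounded operator from $L^1(d\omega)$ to $L^{1,\infty}(d\omega)$.
Marcinkiewicz interpolation gives the $L^p$ bound for $1<p<2$. The range $2<p<\infty$ follows by
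duality, since $T_m^*=T_{\overline m}$ and $\calS_\sigma(\overline m)=\calS_\sigma(m)$.

\medskip
{\bf Step 3. The Hardy and BMO bounds.}
If $a$ is an atom on $\bbR^N$ associated with $B$, then $\norm a_1\le1$, and \eqref{eq:cancel} gives
$$
 \norm{T_ma}_1\le\omega(B^*)^{1/2}\norm{T_ma}_2+C\norm a_1\le C.
$$
Let $f=\sum_k\lambda_ka_k\in H^1(\bbR^N)$. The series $\sum_k\lambda_kT_ma_k$ converges absolutely in
$L^1(d\omega)$, and by Step~2 it converges to $T_mf$ in measure. Hence
$\norm{T_mf}_1\le C\norm f_{H^1(\bbR^N)}$. The same bound holds for $T_{\overline m}$.

For $f\in L^\infty(d\omega)$, the functional $u\mapsto\int(T_{\overline m}u)\overline f\,d\omega$
therefore has norm at most $C\norm f_\infty$ on $H^1(\bbR^N)$. As usual, $T_mf$ is defined to be the
element of $\BMO(\bbR^N)$ that represents it, so
$\norm{T_mf}_{\BMO(\bbR^N)}\le C\norm f_\infty$. If $f$ also belongs to $L^2(d\omega)$, then this
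element and the $L^2$ function $T_mf$ have the same pairing with every atom, and so they agree modulo
constants. Finally, Lemma~\ref{lem:inclusion} gives
\[
 \norm{T_mf}_1\le C\norm f_{H^1_\ch},\qquad
 \norm{T_mf}_{\BMO_\ch}\le C\norm f_\infty.\qedhere
\]
\end{proof}

\end{document}
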